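\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Straub's Problem for $(s,t)$-Core Partitions with Distinct Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Straub asked for the number $N(s,t)$ of $(s,t)$-core partitions with distinct parts when $\gcd(s,t)=1$. Formulas are known when $t\equiv\pm1\pmod s$ and when $t=s+2$. In this paper we use a variant of the decomposition of Stanley--Zanello and Aggarwal to give an asymptotic answer for all coprime pairs. We determine the order of the difference between $\log N(s,t)$ and $\frac12\log\binom{s+t}{s}$, up to a logarithmic error; for typical pairs it is $\sqrt{s\log s}$. We also identify the limiting distribution of the size when $t=s+2$, which answers a question of Zaleski and Zeilberger.
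\end{abstract}

\section{Introduction}

Let $\lambda=(\lambda_1,\ldots,\lambda_k)$ be a partition, and let $|\lambda|$ denote its {\itshape size}, the sum of its parts. We call $\lambda$ an {\itshape $(s,t)$-core} if neither $s$ nor $t$ occurs among the hook lengths of its Young diagram. Throughout, $2\le s<t$ are coprime. Anderson \cite{An} showed that there are $\binom{s+t}{s}/(s+t)$ such cores. Their average size was conjectured by Armstrong. His formula was proved by Stanley and Zanello for $t=s+1$ \cite{SZ}, by Aggarwal for $t=ms+1$ \cite{Ag}, and by Johnson in general \cite{Jo}. Even-Zohar later found the limiting distribution of the size \cite{EZ}.

Anderson's bijection sends $\lambda$ to the set $I=\{\lambda_j+k-j:1\le j\le k\}$. The sets obtained are the order ideals of the poset $P_{s,t}$ of positive integers outside the semigroup generated by $s$ and $t$, in which $x$ covers $y$ when $x-y\in\{s,t\}$. We have
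\begin{equation}\label{size}
|\lambda|=\sum_{x\in I}x-\binom{|I|}{2},
\end{equation}
and $\lambda$ has distinct parts exactly when $I$ contains no two consecutive integers. For example, the ideals of $P_{3,5}=\{1,2,4,7\}$ with this property are $\emptyset$, $\{1\}$, $\{2\}$, and $\{1,4\}$. They correspond to $\emptyset$, $(1)$, $(2)$, and $(3,1)$.

In 2016, Straub \cite{St} posed the following problem; see also \cite{BSS}.

\begin{prob}\label{problem}
Determine the number $N(s,t)$ of $(s,t)$-cores with distinct parts for all coprime $s$ and $t$.
\end{prob}

Several special cases have been solved. Straub \cite{St} and Xiong \cite{Xi} proved Amdeberhan's conjecture that $N(s,s+1)$ is a Fibonacci number. Straub \cite{St} and Nath and Sellers \cite{NS} treated $t=ms\pm1$. Yan, Qin, Jin, and Zhou \cite{YQJZ} showed that $N(s,s+2)=2^{s-1}$, and Baek, Nam, and Yu \cite{BNY} gave a bijective proof. For general pairs, Aydemir \cite{Ay} recently found the largest size and length of such a core, but we know of no asymptotic result on their number.

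In this paper we answer Problem \ref{problem} asymptotically, uniformly in $s$ and $t$. The answer depends on how well $t/s$ is approximated by fractions $q/p$ for which $pt-qs$ is odd. Define
\[
D(s,t)=s\cdot\max_{p,d}\ \min\left\{\frac{\log(1+t/s)}{|d|},\ \frac{\log(1+p)}{p}\right\},
\]
where the maximum is over all integers $p\ge1$ and all odd integers $d$ with $pt\equiv d\pmod s$.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that, for all coprime $2\le s<t$,
\[
c\,D(s,t)-C\log t\ \le\ \frac12\log\binom{s+t}{s}-\log N(s,t)\ \le\ C\,D(s,t)+C\log t.
\]
\end{thm}

Thus the number of cores with distinct parts is at most the square root of the number of all cores, up to a polynomial factor. The theorem determines the order of the remaining exponent; it does not give its leading constant or a closed formula for $N(s,t)$.

For an example, fix $m,k\ge 1$ and let $t=ms+k$. If $k$ is odd, then $(p,d)=(1,k)$ shows that $D(s,t)$ has order $s$. If $k$ is even, then $pk-d$ is a nonzero multiple of $s$, so $|d|\ge s/2$ or $p\ge s/(2k)$, and $D(s,t)=O(\log s)$. In particular, $N(s,s+k)=2^ss^{O(1)}$ for each even $k$, while $N(s,s+k)$ is exponentially smaller than $2^s$ for each odd $k$. Most pairs lie between these extremes.

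\begin{cor}\label{typical}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all large $X$, all but at most $\varepsilon X^2$ of the coprime pairs $s<t\le X$ satisfy
\[
\exp\left(-C_\varepsilon\sqrt{s\log s}\right)\le N(s,t)\binom{s+t}{s}^{-1/2}\le\exp\left(-C_\varepsilon^{-1}\sqrt{s\log s}\right).
\]
\end{cor}

Our second theorem concerns the size of a uniformly random core with distinct parts. When $t=s+1$, the size is asymptotically normal \cite{KST}; see also \cite{LSX}. When $t=s+2$, Zaleski and Zeilberger \cite{ZZ} found formulas for seven moments by fitting computed data. They observed that these are not the moments of a normal law and asked for the limiting distribution.

To state the answer, let $Y\in\mathbb{Q}[x][[A,B]]$ be the unique solution of
\begin{equation}\label{riccati}
Y^2-\frac{\partial Y}{\partial x}=1+Ax+Bx^2
\end{equation}
that equals $1$ when $A=B=0$, and write $\log Y|_{x=0}=\sum L_{j,k}A^jB^k$.

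\begin{thm}\label{limit}
Let $\lambda$ be a uniformly random $(2n+1,2n+3)$-core with distinct parts, and let $W$ be a standard Brownian motion. Then $|\lambda|/n^3$ converges in distribution, and with all moments, to
\[
Z=2\int_0^1\left(W_v-\frac{W_1}{2}\right)^2dv-\left(\int_0^1\left|W_v-\frac{W_1}{2}\right|dv\right)^2.
\]
Moreover, for each integer $q\ge1$,
\begin{equation}\label{moments}
\E Z^q=(-1)^{q+1}q!\sum_{i=0}^q\frac{2^{1-i}(2i)!}{i!\,(2q+i-1)!}L_{2i,q-i}.
\end{equation}
\end{thm}

For instance, $L_{0,1}=\frac14$, $L_{2,0}=-\frac3{16}$, $L_{0,2}=-\frac58$, $L_{2,1}=\frac{123}{64}$, and $L_{4,0}=-\frac{159}{256}$. Hence $Z$ has mean $5/16$ and variance $467/7680$, in agreement with \cite{ZZ}.

Our starting point is the method of \cite{SZ,Ag}, in which an order ideal is cut at a missing minimal element and splits into independent ideals of smaller, truncated posets. The same idea was applied to $t=s+2$ in \cite{YQJZ,ZZ}. For general $t$ we cut at all missing residues at once. The condition of distinct parts then restricts only the positions of the pieces, and we estimate the resulting sum over positions.

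We will prove Theorem \ref{limit} in Section 2. We prove the lower bound on $N(s,t)$ in Section 3, and the upper bound and Corollary \ref{typical} in Section 4. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Proof of Theorem 1.4}

Let us first recall the usual abacus coordinates (see, for instance, \cite{Ay}). An ideal of $P_{s,t}$ has the form $I=\{x+js:0\le x<s,\ 0\le j<a_x\}$. Since its complement must contain $0$ and be closed under adding $t$, nonnegative integers $a_0,\ldots,a_{s-1}$ define an ideal if and only if
\begin{equation}\label{abacus}
a_0=0\qquad\text{and}\qquad a_{x'}\le a_x+\frac{x+t-x'}{s}\quad\text{whenever }x'=(x+t)\bmod s.
\end{equation}
The parts are distinct if and only if $a_{x-1}a_x=0$ for $1\le x<s$.

In the rest of this section, $s=2n+1$ and $t=s+2$. The following is a version of the bijection of Baek, Nam, and Yu \cite{BNY}. We include a proof because we need to keep track of the size.

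\begin{prop}\label{walks}
The $(s,s+2)$-cores with distinct parts are in bijection with the walks $\xi_0,\ldots,\xi_s$ on $\Z+\frac12$ with steps $\pm1$ such that $\xi_0+\xi_s=2$ and $\xi_0>\xi_s$. Under this bijection, for $j\in\{1,2\}$,
\[
\sum_{x=0}^{s-1}a_x^j=\frac12\sum_{i=0}^s|\xi_i|^j+O\left(s\max_i|\xi_i|^{j-1}\right).
\]
\end{prop}

\begin{proof}
Put $g=a_{s-1}$, $a_{-1}=g+1$, and $a_s=0$. The conditions become $a_0=0$ together with $a_x\le a_{x-2}+1$ and $a_{x-1}a_x=0$ for $1\le x\le s$.

We build a path on the nonnegative integers, starting at $g+1$, by reading $x=1,\ldots,s$. If $a_{x-1}>0$, we do nothing. Otherwise the path is currently at $a_{x-2}$. It then descends to $a_x-1$ and steps up if $a_x>0$, and it descends to $0$ and takes a flat step if $a_x=0$.

If $k$ of $a_1,\ldots,a_{s-1}$ are positive, there are $k$ up steps and $s-2k$ flat steps. The path ends at $g$, so there are $k+1$ down steps. We thus obtain a path of $s+1$ steps from $g+1$ to $g$ whose flat steps are at height $0$ and whose last step is not down. Every such path arises exactly once: we recover $a_1,\ldots,a_s$ by writing $a,0$ for each up step to height $a$, and $0$ for each flat step.

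Now delete the last step, which is determined by $g$. Add $\frac12$ to each height, and change sign at each flat step. This gives an arbitrary walk with $\xi_0=g+\frac32$ and $|\xi_s|=|g-\frac12|$. Since $s$ is odd, $\xi_s=\frac12-g$. This proves the first claim.

The path crosses each edge equally often in the two directions, except for one extra descent from $g+1$. So the sum, over all steps, of the $j$th power of the larger endpoint is $2\sum_{x=0}^{s-1}a_x^j+(g+1)^j$. The larger endpoint of step $i+1$ is within $\frac12$ of $|\xi_i|$, and $g+1\le\min(s,\xi_0)$. The estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By Proposition \ref{walks}, $\xi_i=1+\omega_i-\omega_s/2$, where $\omega$ is a simple random walk from $0$ conditioned on $\omega_s<0$. By \eqref{size},
\begin{align*}
|\lambda|&=\frac s2\sum_xa_x^2-\frac12\Big(\sum_xa_x\Big)^2+O\Big(s\sum_xa_x\Big)\\
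&=\frac s4\sum_i\left(\omega_i-\frac{\omega_s}2\right)^2-\frac18\Big(\sum_i\left|\omega_i-\frac{\omega_s}2\right|\Big)^2+O\left(s^2\max_i|\omega_i|\right).
\end{align*}
The main term and the error bound are invariant under $\omega\mapsto-\omega$, so the conditioning may be dropped. Donsker's theorem gives $|\lambda|/s^3\to Z/8$ in distribution. All moments of $s^{-1/2}\max_i|\omega_i|$ are bounded, so the moments converge as well.

It remains to prove \eqref{moments}. Let $I_j=\int_0^1|W_v-W_1/2|^j\,dv$. For $A,B\ge0$, put $V(x)=(A|x|+Bx^2)/2$ and
\[
\Phi(\tau)=\E\exp\left(-\int_0^\tau V\left(W_v-\tfrac12W_\tau\right)dv\right)=\E\exp\left(-\tfrac12A\tau^{3/2}I_1-\tfrac12B\tau^2I_2\right).
\]
Conditioning on $W_\tau=2x$ and applying the Feynman--Kac formula gives $\Phi(\tau)=2\int_{\mathbb R}p_\tau(-x,x)\,dx$, where $p_\tau$ is the heat kernel of $\frac12\partial_x^2-V$.

For $\gamma>0$, let $\psi_\gamma$ be the decaying solution of $\frac12\psi''=(\gamma+V)\psi$ on $[0,\infty)$ with $\psi_\gamma(0)=1$, and let $f(\gamma)=-\psi_\gamma'(0)$. Since $V$ is even, the resolvent kernel at $(-x,x)$ is $\psi_\gamma(|x|)^2/f(\gamma)$. Green's identity gives $f'(\gamma)=2\int_0^\infty\psi_\gamma^2$. Therefore
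\begin{equation}\label{laplace}
\int_0^\infty e^{-\gamma\tau}\big(1-\Phi(\tau)\big)\,d\tau=\frac1\gamma-\frac{2f'(\gamma)}{f(\gamma)}.
\end{equation}

The function $y=-\psi_{1/2}'/\psi_{1/2}$ solves \eqref{riccati}, and it is positive and finite on $[0,\infty)$. Comparison with $y'=y^2-1$ and with $y'=y^2/2$ therefore forces $y\ge1$ and $y=O(1+x)$. Hence
\[
y(x)-1=\int_0^\infty e^{-2v}\Big(2V(x+v)-\big(y(x+v)-1\big)^2\Big)\,dv.
\]
This gives $0\le y(x)-1\le C(A+B)(1+x)^2$, and iterating shows that $Y$ is the asymptotic expansion of $y$ as $A,B\to0$. After rescaling $x$, the same bound shows that $f(\gamma)/\sqrt{2\gamma}\to1$ as $\gamma\to\infty$. Integrating \eqref{laplace} over $\gamma\ge\frac12$ now yields
\[
\int_0^\infty e^{-\tau/2}\big(1-\Phi(\tau)\big)\frac{d\tau}{\tau}=2\log y(0).
\]
Since $I_1$ and $I_2$ have moments of all orders, we may compare the coefficients of $A^{2i}B^k$ in the asymptotic expansions of the two sides. For $i+k\ge1$, this gives
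\[
\E\big[I_1^{2i}I_2^k\big]=(-1)^{k+1}\frac{2^{1-i-k}(2i)!\,k!}{(3i+2k-1)!}L_{2i,k}.
\]
Expanding $Z^q=(2I_2-I_1^2)^q$ proves \eqref{moments}.
\end{proof}

\section{Proof of the Lower Bound on $N(s,t)$}

We now let $t$ be arbitrary. Write $D=D(s,t)$ and
\[
\alpha=\frac ts,\qquad\theta=\frac{\alpha}{1+\alpha},\qquad\Lambda=\log(1+\alpha),\qquad\mu=\frac{1}{(1-\theta)\theta^\alpha},\qquad m_i=\lfloor i\alpha\rfloor-\lfloor(i-1)\alpha\rfloor.
\]
Then $\theta>\frac12$, $4\le\mu\le e(1+\alpha)$, and $\mu^s/(s+t+1)\le\binom{s+t}s\le\mu^s$. Thus Theorem \ref{main} is equivalent to
\begin{equation}\label{goal}
t^{-C}\mu^{s/2}e^{-CD}\le N(s,t)\le t^C\mu^{s/2}e^{-cD}.
\end{equation}

We call the elements of $\Z_s$ {\itshape sites}, and a set of consecutive sites an {\itshape arc}. Choose $\delta$ with $\delta t\equiv1\pmod s$, and put $h_i=a_{it\bmod s}$. By \eqref{abacus}, $N(s,t)$ is the number of {\itshape height functions} $h:\Z_s\to\Z$, meaning functions with
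\[
h_0=0,\qquad0\le h_i\le h_{i-1}+m_i,\qquad h_ih_{i+\delta}=0.
\]
All heights are less than $t$. The support $S$ of $h$ is {\itshape admissible}, meaning that $0\notin S$ and $S\cap(S+\delta)=\emptyset$. The maximal arcs of $S$ are its {\itshape runs}. Supports and runs are also used in \cite{Ay} to find the largest cores.

For a run $R$, let $w(R)$ be the number of ways to assign positive heights to $R$ with $h_i\le h_{i-1}+m_i$, where the site before $R$ has height $0$. This counts the ideals of a poset whose bottom row has been removed. When $t=ms+1$, it is the poset $P^{(1)}_{|R|}$ of \cite{Ag}. Different runs are filled independently, so
\begin{equation}\label{runs}
N(s,t)=\sum_{S\text{ admissible}}w(S),\qquad w(S)=\prod_{R}w(R).
\end{equation}

\begin{lem}\label{weights}
For a run $R$ of length $\ell$, let $\widehat w(R)=w(R)\prod_{i\in R}(1-\theta)\theta^{m_i}$. Then $\widehat w(R)\le\frac12$ and $\widehat w(R)\asymp\mu^{-\ell}w(R)\asymp\ell^{-3/2}$.
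\end{lem}

\begin{proof}
Let $\sigma_j$ be the sum of the first $j$ values $m_i$ on $R$. Then $|\sigma_j-j\alpha|<1$, so $\widehat w(R)\asymp\mu^{-\ell}w(R)$. Subtracting the heights from the $\sigma_j$, we see that $w(R)$ counts the integer sequences $0\le G_1\le\cdots\le G_\ell$ with $G_j\le\sigma_j-1$.

In particular, $\widehat w(R)\le\binom{\ell+\sigma_\ell}{\ell}(1-\theta)^\ell\theta^{\sigma_\ell}$. This is an interior term of a binomial distribution. The product of its two neighbors is at least a quarter of its square, so their sum is at least the term itself. Hence it is at most $\frac12$.

For the remaining bounds, Stirling's formula gives $\binom{j+g}j\asymp\mu^jj^{-1/2}$ whenever $j\ge1$ and $|g-j\alpha|\le1$. The Spitzer--Baxter identity \cite[Chapter XVIII]{Fe} states that, for a random walk $\omega$ from $0$ with independent and identically distributed steps,
\[
\sum_{\ell\ge0}f_\ell x^\ell=\exp\sum_{j\ge1}\frac{e_jx^j}j,\qquad f_\ell=\E[\theta^{\omega_\ell};\omega_1,\ldots,\omega_\ell>0],\quad e_j=\E[\theta^{\omega_j};\omega_j>0].
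\]
Let the steps equal $\alpha-g$ with probability $(1-\theta)\theta^g$, for $g\ge0$. Each path of length $\ell$ then contributes $\mu^{-\ell}$ to these expectations. Thus $\mu^{-\ell}w(R)\le f_\ell$ and $e_j=\mu^{-j}\binom{j+\lceil j\alpha\rceil-1}j\le Cj^{-1/2}$.

The identity gives $\sum f_\ell\le C$ and $\ell f_\ell=\sum_{j=1}^\ell e_jf_{\ell-j}$, whence $f_\ell\le C/\ell$. Splitting the last sum at $j=\ell/2$ and using this bound gives $\ell f_\ell\le C\ell^{-1/2}$.

Conversely, since $\sigma_j\ge\lfloor\alpha\rfloor+\lfloor(j-1)\alpha\rfloor$, every sequence with $G_1<\lfloor\alpha\rfloor$ and $G_j-G_1\le(j-1)\alpha$ for all $j$ is counted by $w(R)$. Every list of $\ell-1$ nonnegative increments with sum at most $(\ell-1)\alpha$ has a cyclic shift satisfying the latter inequalities. Therefore
\[
w(R)\ge\frac{\lfloor\alpha\rfloor}{\ell}\binom{\ell-1+\lfloor(\ell-1)\alpha\rfloor}{\ell-1}\ge c\mu^\ell\ell^{-3/2}.\qedhere
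\]
\end{proof}

For an admissible set $S$, let $r$ be its number of runs, and define
\[
u=s-2|S|,\qquad F=\sum_R\log(1+|R|),\qquad H(S)=\Lambda u+F.
\]
Observe that $u$ is the number of sites outside $S\cup(S+\delta)$. The next proposition explains the definition of $D$.

\begin{prop}\label{cost}
We have $D/2\le\min_SH(S)\le C(D+\Lambda)$, where $S$ ranges over admissible sets.
\end{prop}

\begin{proof}
The pairs in the definition of $D$ belong to the lattice $\mathcal L=\{(p,d)\in\Z^2:p\equiv d\delta\pmod s\}$, which has determinant $s$. Let $(p,d)$ attain the maximum, and let $S$ be admissible.

If $i$ and $i+|d|\delta$ both lie in $S$, then, since $d$ is odd, two consecutive terms of $i,i+\delta,\ldots,i+|d|\delta$ lie outside $S$. Hence $|S\cap(S+p)|\le(|d|-1)u$. Also, by concavity,
\[
|S\setminus(S+p)|\le\sum_R\min(|R|,p)\le\frac{pF}{\log(1+p)}.
\]
Thus $s=u+2|S|\le2|d|u+2pF/\log(1+p)\le2sH(S)/D$, which is the first inequality.

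We turn to the second. If $D\ge s/2$, take $S=\{j\delta:0<j<s,\ j\text{ odd}\}$, for which $H(S)\le\Lambda+s$. Otherwise, define $P>0$ by $\log(1+P)/P=2D/s$, and let $Q=\min\{s\Lambda/(2D),s/2\}$. By the definition of $D$, no $(p,d)\in\mathcal L$ with $d$ odd has $|p|\le P$ and $|d|\le Q$; the case $p=0$ is excluded because $Q<s$.

Give the plane the norm $(p^2/P^2+d^2/Q^2)^{1/2}$. By Lagrange reduction, $\mathcal L$ has a basis with $\|b_1\|\le\|b_2\|$ and $\|b_1\|\|b_2\|\le2s/(PQ)$. Since $(\delta,1)\in\mathcal L$, at least one basis vector has odd second coordinate, and any such vector has norm greater than $1$. If $b_1$ has even second coordinate, it follows that $\|b_1\|\le2s/(PQ)$. If not, then $\|b_2\|\le2s/(PQ)$.

In either case, one of $b_1$, $b_2$, $b_1+b_2$ has even second coordinate and norm at most $4s/(PQ)$. Only one nonzero class of $\mathcal L/2\mathcal L$ has even second coordinate, namely that of $(s,0)$. So this vector equals $(s-2g,-2v)$, where
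\[
g\equiv v\delta\pmod s,\qquad|s-2g|\le4s/Q,\qquad|v|\le2s/P.
\]

Let $g'\le s/2$ be the distance from $g$ to $s\Z$, and let $S=\{i:1\le(vi\bmod s)\le g'\}$. Adding $\delta$ to $i$ changes $vi$ by $\pm g'$, so $S$ is admissible. Since $\gcd(v,s)$ divides $g'$, we have $|S|=g'$. Thus $\Lambda u\le\Lambda|s-2g|\le8(D+\Lambda)$.

A run can begin at $i$ only if $vi$ lies in a certain set of $|v|$ consecutive residues, so $r\le|v|\le2s/P$. By concavity, $F\le(2s/P)\log(1+P/2)\le4D$.
\end{proof}

Since $\log\mu\le3\Lambda$, Lemma \ref{weights} gives $w(S)\ge\mu^{s/2}e^{-CH(S)}$. The lower bound in \eqref{goal} now follows from \eqref{runs} and Proposition \ref{cost}.

\section{Proof of the Upper Bound on $N(s,t)$}

For an integer $M\ge1$, let $\mathcal S_M$ be the family of admissible sets with $M-1<H(S)\le M$. Most of this section is devoted to the following estimate.

\begin{prop}\label{tail}
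There is an absolute constant $K$ such that, if $s>3K$ and $t-s>K$, then $\sum_{S\in\mathcal S_M}w(S)\le t^C\mu^{s/2}e^{-cM}$ for all $M$.
\end{prop}

We will reveal a height function one block of sites at a time, in an order for which the constraints on each block are already known. The integer $K\ge2$ will be chosen last; until then, no constant depends on it. We assume that $s>3K$ and $t-s>K$.

Our {\itshape blocks} are the fibers of one of the following functions. The {\itshape word} of a block lists its values $m_i$ in order.
\begin{enumerate}
\item[(I)] $\beta(i)=i$, for any $\alpha$. The blocks are single sites.
\item[(II)] $\beta(i)=\lfloor i\alpha\rfloor-i$, for $\alpha<\frac32$. The words are $21^{n-1}$, where $n\ge2$ and $\frac1{n+1}<\alpha-1<\frac1{n-1}$.
\item[(III)] $\beta(i)=\lceil\alpha\rceil i-\lfloor(i-1)\alpha\rfloor$, for $\alpha\in[\frac32,\frac53)\cup(2,\frac94)$. The words are $21$ and $221$ in the first range, and $2$ and $32$ in the second.
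\end{enumerate}
We have $\beta(i+s)=\beta(i)+k$, where $k$ is $s$, $t-s$, or $\lceil\alpha\rceil s-t$, respectively. In each case $k>K$. Thus $\Z_s$ is divided into consecutive arcs $B_b$, for $b\in\Z_k$, of lengths $\lfloor s/k\rfloor$ or $\lceil s/k\rceil$.

Unless $s$ divides $i+\delta$, we have $\lfloor(i+\delta)\alpha\rfloor=\lfloor i\alpha\rfloor+(\delta t-1)/s$. Hence $m_{i+\delta}=m_i$ for all but two sites, and there is an integer $\delta^*$ such that
\begin{equation}\label{shift}
\beta(i-\delta)=\beta(i)-\delta^*
\end{equation}
for all but at most one {\itshape exceptional} site $i$. Moreover, $\gcd(\delta^*,k)=1$, because $\delta^*=\delta$ in case (I) and $\delta k-\delta^*s=\pm1$ in the other cases.

Negating both $\delta$ and $\delta^*$ preserves these properties and does not change the height functions. After doing so if necessary, Dirichlet's approximation theorem gives integers $d$ and $p$ with
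\[
d\delta^*\equiv p\pmod k,\qquad1\le d\le K,\qquad1\le p\le k/K.
\]

For admissible $S$, put $T=S+\delta$ and $U=\Z_s\setminus(S\cup T)$, so that $|U|=u$. If $S\neq\emptyset$, call the maximal arcs of $T$ and of its complement {\itshape segments}. A segment outside $T$ is a union of runs of $S$ and sites of $U$. Since $\log(1+x)$ is subadditive,
\begin{equation}\label{segments}
\sum_{\text{segments }J}\log(1+|J|)\le2F+u\log2\le2H(S).
\end{equation}

Let $\overline m_i$ be the average of the word of the block containing $i$, and put $y_i=\theta^{\overline m_i}$ and $z_i=\sqrt{(1-\theta)y_i}$. We claim that
\begin{equation}\label{gauge}
\prod_{i\in S}z_i^2\prod_{i\in U}z_i\asymp\mu^{-s/2}.
\end{equation}
The product of all the $z_i$ is $\mu^{-s/2}$, so it suffices to bound $\sum_i|\overline m_{i+\delta}-\overline m_i|$. Translation by $\delta$ carries all but at most four blocks onto blocks with the same word. On a block of length $n$ we have $|\overline m_i-\alpha|<1/n$, so each remaining block contributes at most $3$. This proves \eqref{gauge}.

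Given an {\itshape offset} $o\in\Z_k$, let $\tau(b)=(db+o)\bmod k$. Order the blocks by increasing $\tau$, breaking ties in a fixed way. Exactly $d$ indices $b$ have $\tau(b)<d$, and for each of them we call the last site of $B_{b-1}$ a {\itshape cut site}. Let $\Sigma$ be the union of the blocks with $\tau(b)<p$. It is a union of at most $d$ arcs, each beginning just after a cut site.

The {\itshape seed} of a height function records the offset, the set $T\cap\Sigma$, and whether the exceptional site lies in $T$. It also records the height of each cut site and the run containing that site, if there is one.

\begin{lem}\label{seeds}
(a) The set $T\cap B_b$ is determined by the seed and the restriction of $S$ to earlier blocks. The site just before $B_b$ is a cut site or lies in an earlier block.

(b) Offsets can be assigned to the sets in $\mathcal S_M$ so that the height functions with these supports have at most $\Omega=t^{8K}e^{4M/K}$ different seeds.
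\end{lem}

\begin{proof}
If $\tau(b)\ge p$, then $\tau(b-\delta^*)=\tau(b)-p$. If $\tau(b)\ge d$, then $\tau(b-1)=\tau(b)-d$. Together with \eqref{shift}, this gives (a).

For (b), the empty set accounts for one seed, so let $S\ne\emptyset$. If the offset is uniformly random, each site lies in $\Sigma$ with probability $p/k\le1/K$. By \eqref{segments}, we may choose it so that the lengths $\ell_1,\ell_2,\ldots$ of the segments beginning in $\Sigma$ satisfy $\sum\log(1+\ell_j)\le2M/K$. The number of such lists is at most
\[
e^{4M/K}\sum_{j\ge0}\Big(\sum_{\ell\ge1}(1+\ell)^{-2}\Big)^j\le3e^{4M/K}.
\]
The list determines $T\cap\Sigma$ once we know, for each arc of $\Sigma$, whether its first site is in $T$ and where (if anywhere) a segment first begins in it. This gives at most $(2t)^K$ choices. The other data in the seed give at most $2s\,t^{3K}$ choices.
\end{proof}

\noindent We first treat the sets for which $u$ or $r$ is small.

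\begin{lem}\label{crude}
There are absolute constants $\eta,c_1\in(0,1)$ such that the sets $S\in\mathcal S_M$ with $\min(u,r)\le\eta M$ have total weight at most $C\Omega\mu^{s/2}e^{-c_1M}$.
\end{lem}

\begin{proof}
Use blocks of type (I), and give $S$ the seed of its indicator function. We encode $S$ by reading the sites in the order above. At each site of $U$, write $0$. At the first site of each run $R$ containing no cut site, write $\infty$ if the site following $R$ is in $T$, and otherwise write $|R|$. We call letters of the last kind {\itshape lengths}.

The seed and this string determine $S$. Indeed, on reaching $i$ we know by Lemma \ref{seeds}(a) whether $i\in T$ and whether $i-1\in S$. If $i\in T$, or if $i$ belongs to a run recorded in the seed, there is nothing to decide. Suppose otherwise. If $i-1\notin S$, the next letter tells us whether $i\in U$ or a run begins at $i$. If $i-1$ is in a recorded run, then $i\in U$. If $i-1$ is in an unrecorded run, then the sites of that run up to $i-1$ have already been read, and its letter tells us whether the run continues or $i\in U$.

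The string has at most $u+r\le2M$ letters. A run labelled by a length is followed by a site of $U$, so at most $\min(u,r)\le\eta M$ letters are lengths. Also, one of $0$ and $\infty$ occurs at most $\eta M$ times. Since $\sum_{j\le\eta M}\binom{2M}j\le(2e/\eta)^{\eta M}$, there are at most $2(2M+1)(2e/\eta)^{2\eta M}$ strings if the values of the lengths are ignored.

By Lemma \ref{weights}, there are absolute constants $c_0\in(0,\frac14]$ and $C_0\ge1$ such that, for a run of length $\ell$,
\[
\widehat w(R)\le(1+\ell)^{-c_0}\min\{1,C_0\ell^{-5/4}\}.
\]
Using \eqref{gauge} and $z_i\le e^{-\Lambda/2}$, we obtain
\[
w(S)\le C\mu^{s/2}e^{-\Lambda u/2}\prod_R\widehat w(R)\le C\mu^{s/2}e^{-c_0M}\prod_{\text{lengths }\ell}C_0\ell^{-5/4}.
\]
Summing the last product over the values of the lengths gives at most $(C_0\zeta(5/4))^{\eta M}$. The lemma follows with $c_1=c_0/2$ when $\eta$ is small enough.
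\end{proof}

For the other sets, we use blocks of type (II) or (III) when $\alpha$ is in the corresponding range, and type (I) otherwise. The reason for this choice is that $\kappa_i=z_i/y_i$ then satisfies
\begin{equation}\label{kappa}
\kappa_i^{2n}\le\frac{63}{64}\quad\text{on every block of length }n.
\end{equation}
To see this, note that $\kappa_i^2=(1+1/\alpha)^{\overline m_i-1}/\alpha$ is decreasing in $\alpha$ for a fixed word. For the word $21^{n-1}$, the inequality $\alpha>\frac{n+2}{n+1}$ gives $\kappa_i^{2n}\le\frac{2n+3}{n+2}\big(\frac{n+1}{n+2}\big)^n$. This is $\frac{63}{64}$ for $n=2$, is $\frac{576}{625}$ for $n=3$, and is at most $2(\frac56)^4$ for $n\ge4$. The other words are covered by the following table.
\[
\begin{array}{c|ccccc}
\text{word}&221&32&2&3&\text{one letter}\ge4\\\hline
\alpha\text{ is at least}&3/2&2&5/3&9/4&3\\
\kappa_i^{2n}\text{ is at most}&200/243&27/32&24/25&676/729&e/3
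\end{array}
\]

Given heights, put $\pi_i=y_i$ if $h_i=0$ and $\pi_i=(1-\theta)y_i$ if $h_i>0$. For a block $B$, let $h_-$ be the height of the site before $B$, and let $h_+$ be the height of its last site. If $|B|\ge4$, let $\nu_B$ be the number of maximal arcs of $B\setminus T$ containing neither end of $B$; otherwise let $\nu_B=0$.

\begin{lem}\label{block}
Fix a block $B$, an arbitrary subset $T\cap B$, and an integer $h_-\ge0$. Then
\[
\sum\left(\frac43\right)^{\nu_B}\theta^{h_--h_+}\prod_{i\in B\setminus T}\pi_i\le1,
\]
where the sum is over all $(h_i)_{i\in B}$ that vanish on $T$ and satisfy $0\le h_i\le h_{i-1}+m_i$.
\end{lem}

\begin{proof}
Write $\overline m$ and $y$ for the values of $\overline m_i$ and $y_i$ on $B$. Consider the Markov chain $h_i=\max(0,h_{i-1}+m_i-g_i)$, where the $g_i$ are independent and equal $g$ with probability $(1-\theta)\theta^g$. Its transition probability is $\theta^{h_{i-1}+m_i-h_i}\pi_i/y$.

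Apart from $(4/3)^{\nu_B}$ and a possible factor $\theta^{h_-}\le1$, the sum is a product over the maximal arcs $J$ of $B\setminus T$. If $J$ contains the last site of $B$, its factor is $\theta^{\sum_J(\overline m-m_i)}$. This is at most $1$, because the word of $B$ is nonincreasing.

Otherwise its factor is $\theta^{\sum_J(\overline m-m_i)}\,\E[\theta^{h}]$, where $h$ is the height of the chain at the end of $J$. The chain is monotone in its initial height, so this factor is largest when that height is $0$. It is then
\begin{equation}\label{factor}
y^{|J|}\phi_J(1-\theta),
\end{equation}
where the polynomial $\phi_J$ counts the paths of the chain on $J$, started from $0$, by their number of positive heights. We must show that \eqref{factor} is at most $1$, and at most $\frac34$ if $J$ is counted by $\nu_B$.

Suppose that $B$ has word $21^{n-1}$ with $n\ge4$. Then $\theta<n/(2n-1)$, so $(2\theta)^{n+1}$ is at most $(8/7)^5<2$ for $n=4$ and at most $e^{2/3}<2$ for $n\ge5$. This means that $y\le\frac12$, and so \eqref{factor} is at most $2^{-|J|}\phi_J(\frac12)$. We evaluate the latter using the chain with $\frac12$ in place of $\theta$.

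If $J$ has word $1^j$, this quantity is $\E[2^{-h}]$. The heights increase stochastically along $J$, so it is at most its value for $j=1$, which is $\frac34$. If $J$ has word $21^{j-1}$, it is $2\E[2^{-h}]$. The first height has law $(\frac14,\frac14,\frac12)$ on $\{0,1,2\}$, and the second is uniform on $\{0,1,2,3\}$. By induction the heights again increase stochastically, and the value for $j=1$ is $1$.

For the shorter blocks, we use the following polynomials, indexed by the word of $J$:
\[
\phi_1=1+x,\quad\phi_2=1+2x,\quad\phi_3=1+3x,\quad\phi_{21}=1+3x+5x^2,\quad\phi_{22}=1+4x+7x^2.
\]
For the blocks $21$, $211$, and $221$, we have $y\le\max\{(\frac35)^{4/3},(\frac58)^{3/2}\}<0.51$ and $1-\theta\le\frac49$. For the block $221$, we also have $1-\theta\le\frac25$. Substituting shows that \eqref{factor} is less than $0.97$ in each case. For the block $32$, we have $y<\frac12$ and $\phi_3(1-\theta)<2$.
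\end{proof}

\begin{lem}\label{fine}
There is an absolute constant $c_2>0$ such that the sets $S\in\mathcal S_M$ with $\min(u,r)>\eta M$ have total weight at most $C\Omega\mu^{s/2}e^{-c_2M}$.
\end{lem}

\begin{proof}
For a height function $h$ with such a support, let $\Pi(h)$ be the product, over all blocks, of the summands in Lemma \ref{block}. Fix a seed. By Lemma \ref{seeds}(a), the data $T\cap B$ and $h_-$ for each block are determined by the earlier blocks. Summing over the blocks in reverse order and applying Lemma \ref{block}, we find that $\sum\Pi(h)\le1$ over the height functions with this seed. It therefore suffices to show that $\Pi(h)\ge c\mu^{-s/2}e^{c_2M}$.

The factors $\theta^{h_--h_+}$ cancel around $\Z_s$. Put $n=\lfloor s/k\rfloor$ and $\nu=\sum_B\nu_B$. By \eqref{gauge} and \eqref{kappa},
\[
\Pi(h)=\left(\frac43\right)^\nu\prod_{i\in S}z_i^2\prod_{i\in U}\frac{z_i}{\kappa_i}\ge c\mu^{-s/2}\left(\frac43\right)^\nu\left(\frac{64}{63}\right)^{u/(2n+2)}.
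\]
If $\log n\le12/\eta$, we are done, since $u>\eta M$.

Suppose that $\log n>12/\eta$. Group the $r$ segments outside $T$ into $\lfloor r/3\rfloor$ disjoint triples of consecutive ones. If no member of a triple is counted by $\nu$, then each member contains an end of a block. These three segments and the two between them then cover a whole block, so they contribute at least $\log n$ to \eqref{segments}. Therefore
\[
\nu\ge\lfloor r/3\rfloor-\frac{2M}{\log n}\ge\frac{\eta M}6-1,
\]
which completes the proof.
\end{proof}

\noindent Proposition \ref{tail} follows from Lemmas \ref{crude} and \ref{fine} upon fixing $K\ge8/\min(c_1,c_2)$. We can now prove Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
It remains to establish the upper bound in \eqref{goal}. If $s>3K$ and $t-s>K$, we sum Proposition \ref{tail} over $M\ge D/2$, using \eqref{runs} and Proposition \ref{cost}. If $s\le3K$, the bound follows from $N(s,t)\le t^s$ and $D\le s$.

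Finally, suppose that $s>3K$ and $t=s+k$ with $k\le K$. Here \eqref{abacus} says that $a_x\le a_{x-k}+1$ for $x\ge k$, and $a_x\le a_{x+s-k}+2$ for $x<k$. Fix $a_0,\ldots,a_{k-1}$, which can be done in at most $t^k$ ways, and generate $a_k,\ldots,a_{s-1}$ at random as follows. If $a_{x-1}=0$, let $a_x=\max(0,a_{x-k}+1-g)$, where $g\ge0$ has probability $2^{-g-1}$. If $a_{x-1}>0$, let $a_x=0$ with probability $2^{-a_{x-k}}$, and otherwise kill the process.

A given core with distinct parts and these initial values is produced with probability
\[
\prod_{x=k}^{s-1}2^{\,a_x-a_{x-k}-1-\mathbf 1(a_x>0)+\mathbf 1(a_{x-1}>0)}\ge2^{-s-k-1}.
\]
Thus $N(s,t)\le t^k2^{s+k+1}\rho$, where $\rho$ is the largest survival probability over the initial values. Recall that $2^s\le\mu^{s/2}$. If $k$ is even, then $D=O(\log s)$, as noted in Section 1, and the bound $\rho\le1$ suffices.

Let $k$ be odd. Call step $x$ {\itshape good} if it makes $a_x$ positive when $a_{x-1}=0$, and kills the process when $a_{x-1}$ and $a_{x-k}$ are both positive. Each step is good with conditional probability at least $\frac12$. The process cannot survive $k+1$ consecutive good steps, since its values would alternate between zero and positive, while $x-1$ and $x-k$ have the same parity. Hence $\rho\le(1-2^{-k-1})^{\lfloor(s-k)/(k+1)\rfloor}\le Ce^{-cs}$, and $D\le s$ completes the proof.
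\end{proof}

\begin{proof}[Proof of Corollary \ref{typical}]
In this proof, constants may depend on $\varepsilon$. Put $P=\sqrt{X\log X}$ and $Q=\sqrt{X/\log X}$. First discard the at most $\varepsilon X^2/2$ pairs with $s<\varepsilon X/2$.

Next discard the pairs for which $\mathcal L$ has a nonzero vector with $|p|\le\varepsilon P/3$ and $|d|\le\varepsilon Q/3$. For large $X$, both coordinates of such a vector are nonzero, and we may take $p\ge1$. Given $s$ and $p$, at most $2\varepsilon Q/3$ residues $t$ modulo $s$ satisfy $pt\equiv d$ for some $d$ with $0<|d|\le\varepsilon Q/3$. Each has at most $2/\varepsilon$ representatives in $(s,X]$. So at most $4\varepsilon X^2/9$ further pairs are discarded.

For the remaining pairs, $\Lambda\asymp1$ and $s/Q\asymp s\log(1+P)/P\asymp\sqrt{s\log s}$. The absence of short vectors gives $D\le C\sqrt{s\log s}$. In the norm $(p^2/P^2+d^2/Q^2)^{1/2}$, the lattice $\mathcal L$ has covolume at most $1$ and no nonzero vector shorter than $\varepsilon/3$. Both vectors of a reduced basis therefore have norm at most $6/\varepsilon$. One of them has odd second coordinate, and its first coordinate is nonzero for large $X$. Hence $D\ge c\sqrt{s\log s}$, and the corollary follows from Theorem \ref{main}.
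\end{proof}

\end{document}
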